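\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathfrak t}
\newcommand{\RIGC}{\mathrm{RIGC}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Subtrees and the epidemic threshold]{Subtrees and the epidemic threshold of random intersection graphs with communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every graph, the mean extinction time of the contact process is at most the generating function of the subtrees containing the initially infected vertex. The bound is exact to leading exponential order on all connected $N$-vertex graphs whose minimum degree exceeds every power of $\log N$: there, the extinction time is given by the number of spanning trees.

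We use this to decide when a random intersection graph with communities has an epidemic threshold. We give a sufficient condition for arbitrary communities. For dense communities of any internal structure, a threshold exists if and only if the number of memberships has an exponential moment and the number of spanning trees of a community has a fractional moment. For complete communities, this closes the gap left by Komj\'athy, Seiler and Valesin. The same bound gives the optimal moment exponent in Klein's extinction theorem for the contact process in a random environment on $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}
Households, school classes and workplaces can keep an infection alive for a long time, because their members reinfect one another. A natural setting in which to study this effect is the random intersection graph with communities ($\RIGC$) of van der Hofstad, Komj\'athy and Vadon \cite{HKV}. There, individuals are matched at random to roles in prescribed community graphs, which may overlap and may have any shape. The local limit and the giant component of this model were found in \cite{HKV,HKV2}. Epidemics are among the main reasons for building such models.

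The basic model of an epidemic with reinfection is the \emph{contact process} \cite{Lig}. Infected vertices recover at rate $1$ and infect each neighbor at rate $\lambda$. The first question about it is whether there is an \emph{epidemic threshold}: does the infection die out quickly when $\lambda$ is small? When degrees are unbounded, rare vertices or communities retain the infection for very long, and the answer depends on whether they can reach one another.

For the configuration model and its Galton--Watson limit, a threshold exists exactly when the degrees have an exponential moment. This was established in work of Chatterjee and Durrett \cite{CD}, Huang and Durrett \cite{HD}, and Bhamidi, Nam, Nguyen and Sly \cite{BNNS}. Komj\'athy, Seiler and Valesin \cite{KSV} recently treated the $\RIGC$ with complete communities of random size $K$. Given an exponential moment for the number of memberships, they prove that there is no threshold if $\E[e^{cK\log K}]=\infty$ for all $c>0$, and that the local limit has a threshold if $\E[e^{K\log (cK)}]<\infty$ for some $c>0$. They leave open what happens in between. These extinction proofs rely on recursions along a tree. In spatial settings, extinction has been proved by multiscale arguments instead \cite{Kle,MS}, at the price of strong moment assumptions.

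In this paper, we give one inequality that applies to all of these settings. On any graph, the mean extinction time from a vertex $o$ is at most
\begin{equation}\label{eq:Theta}
\Theta_\lambda(G,o):=\sum_{\tr\ni o}\lambda^{|E(\tr)|},
\end{equation}
where the sum runs over the finite subtrees of $G$ that contain $o$. Its proof is short, and it reduces extinction to a counting problem in which cycles cause no difficulty. We prove a matching lower bound for every connected graph with polylogarithmic minimum degree. Together, the two bounds yield a necessary and sufficient condition for an epidemic threshold in the $\RIGC$ with dense communities.

\para{Outline of the paper}
Section~\ref{s:model} contains the model, the results and a discussion. We prove the subtree bound in Section~\ref{s:subtree} and the lower bounds on extinction times in Section~\ref{s:hubs}. Section~\ref{s:rigc} applies both to the $\RIGC$.

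\para{Notational conventions}
Graphs are locally finite and may have multiple edges. Subtrees need not be induced, a single vertex counts as a subtree, and parallel edges are distinguished. We write $|H|$ for the number of vertices of $H$ and $\tau(H)$ for its number of spanning trees, and we set
\[
W(H):=\sum_{v\in V(H)}\log\deg(v).
\]
Logarithms are natural. For a positive integer random variable $X$, we define $\widetilde X$ by $\P(\widetilde X=k-1)=k\P(X=k)/\E[X]$. The abbreviation whp means with probability tending to one.

\section{Model and results}\label{s:model}

\subsection{Definition of the graph and the epidemic}\leavevmode

\para{The random graph}
We recall the model of \cite{HKV}. There are $N_n$ individuals, and individual $v$ has $d_v\ge1$ \emph{tokens}. There is also a list of \emph{communities}. Each is a finite connected simple graph, whose vertices are called \emph{roles}. The total numbers of tokens and of roles both equal $h_n$. Tokens and roles are matched by a uniform bijection, and an individual \emph{holds} the roles matched to its tokens. For each edge of each community, we place an edge between the holders of its two ends. The resulting multigraph $G_n$ is the $\RIGC$.

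\para{The contact process}
We use the graphical construction \cite{Lig}. Each vertex $v$ carries a Poisson process of recovery marks with rate $\delta_v>0$. Each edge $e$ that is not a loop carries, in each direction, a Poisson process of arrows with rate $\lambda_e>0$. The infected set $\xi^A_t$ consists of the vertices reached at time $t$ from $A\times\{0\}$ by a path that moves forward in time, follows finitely many arrows and avoids recovery marks. The extinction time is $T^A:=\sup\{t:\xi_t^A\ne\varnothing\}$. We write $T^o$ when $A=\{o\}$, and $T(G)$ when all vertices start infected.

The process \emph{on} a subgraph uses only the marks and arrows of that subgraph, and so is contained in the full process. Unless stated otherwise, $\delta_v=1$ and $\lambda_e=\lambda$.

\subsection{Notation and assumptions}
Let $D_n$ be the number of tokens of a uniform individual and $H_n$ the graph of a uniform community. Let $J_n$ be a uniform role and $H_n^\star$ its community graph. For the $\RIGC$, we always work under the assumptions of \cite{HKV}:

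\begin{assumption}\label{asmp}
As $n\to\infty$, $N_n\to\infty$, and $D_n$ and $H_n$ converge in distribution to an integer $D$ and a finite graph $H$. Moreover, with $K:=|H|$,
\[
\E[D_n]\to\E[D]<\infty,\qquad \E[|H_n|]\to\E[K]<\infty .
\]
\end{assumption}

It follows that $(H_n^\star,J_n)$ converges in total variation to a limit $(H^\star,J)$, and $\widetilde D_n$ to $\widetilde D$. The local limit $(G_\infty,o)$ of $G_n$, identified in \cite{HKV}, is built recursively. The root has $D$ tokens. Each unmatched token is matched to the role $J$ of an independent copy of $(H^\star,J)$. Each other role of that copy is held by a new individual, who has an independent number $\widetilde D$ of further tokens.

The model is \emph{supercritical} if $\E[\widetilde D]\,\E[\widetilde K]\in(1,\infty]$, where $0\cdot\infty=0$. The epidemic threshold is
\[
\lambda_1:=\inf\{\lambda>0:\P(T^o=\infty\text{ on }G_\infty)>0\}.
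\]
Probabilities on random graphs are taken over both the graph and the epidemic.

\begin{definition}[Dense graphs]
A finite connected simple graph on $N$ vertices is \emph{dense} if its minimum degree is at least $(\log N)^8$.
\end{definition}

\subsection{Results}\leavevmode

\para{Extinction times on general graphs}
All our extinction results rest on the following inequality.

\begin{theorem}[Subtree bound]\label{thm:subtree}
For every graph $G$, all rates and every vertex $o$,
\begin{equation}\label{eq:weighted}
\E[T^o]\le\sum_{\tr\ni o}\ \prod_{e\in E(\tr)}\lambda_e\prod_{v\in V(\tr)}\delta_v^{-1}.
\end{equation}
In particular, for constant rates, $\E[T^o]\le\Theta_\lambda(G,o)$ and $\E[T(G)]\le\sum_v\Theta_\lambda(G,v)$.
\end{theorem}

We prove Theorem~\ref{thm:subtree} in Section~\ref{ss:proofsubtree}. The next result shows that the bound is sharp on dense graphs. No expansion or regularity is assumed.

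\begin{theorem}[Extinction time of dense graphs]\label{thm:dense}
For every $\lambda>0$ there is $N_0$ such that every dense graph $H$ on $N\ge N_0$ vertices satisfies
\[
\bigl|\log\E[T(H)]-\log\tau(H)\bigr|\le 7N\log\log N .
\]
The same holds with $W(H)$ in place of $\log\tau(H)$. In particular, for any sequence of connected simple graphs whose minimum degree grows faster than every power of $\log N$,
\[
\E[T(H)]=\tau(H)^{1+o(1)}.
\]
\end{theorem}

The proof is completed in Section~\ref{ss:dense}.

\para{The epidemic threshold of the RIGC}
We start with a criterion that allows arbitrary community graphs.

\begin{theorem}[A subcritical phase for arbitrary communities]\label{thm:sub}
Suppose that, for some $c,\mu\in(0,1]$,
\begin{equation}\label{eq:criterion}
\E[e^{cD}]+\E[\Theta_\mu(H^\star,J)^c]<\infty .
\end{equation}
Then $\lambda_1>0$. If $\E[e^{cD_n}]+\E[\Theta_\mu(H_n^\star,J_n)^c]$ is also bounded in $n$, then for all sufficiently small $\lambda$, $T(G_n)\le N_n^{1+2/c}$ whp.
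\end{theorem}

We prove this in Section~\ref{ss:sub}. Some uniformity in $n$ is needed for the last assertion, since a single vertex of polynomial degree already sustains the infection for a superpolynomial time. For dense communities, the criterion is also necessary and takes an explicit form.

\begin{theorem}[Dichotomy for the epidemic threshold]\label{thm:dich}
Suppose that the model is supercritical, and that there is $\Delta_0\ge1$ such that every community is dense or has maximum degree at most $\Delta_0$. Let $\tau^+(H)$ equal $\tau(H)$ if $H$ has maximum degree above $\Delta_0$, and $0$ otherwise.
\begin{enumerate}
\item[(i)] If $\E[e^{cD}]+\E[\tau^+(H)^c]<\infty$ for some $c>0$, then $\lambda_1>0$. If $\E[e^{cD_n}]+\E[\tau^+(H_n)^c]$ is also bounded in $n$, then there is $C$ such that $T(G_n)\le N_n^C$ whp for all sufficiently small $\lambda$.
\item[(ii)] If $\E[e^{cD}]+\E[\tau^+(H)^c]=\infty$ for all $c>0$, then $\lambda_1=0$. Moreover, for every $\lambda>0$ there is $a>0$ such that $T(G_n)\ge e^{aN_n}$ whp.
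\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{ss:sub} and~\ref{ss:super}. Large complete graphs are dense, and the complete graph on $K$ vertices has $K^{K-2}$ spanning trees. This gives the following.

\begin{corollary}[Complete communities]\label{cor:rig}
In the supercritical model with complete communities, $\lambda_1>0$ if and only if
\[
\E[e^{cD}]+\E[e^{cK\log K}]<\infty\quad\text{for some }c>0 .
\]
\end{corollary}

\para{Other random environments}
Theorem~\ref{thm:subtree} also has consequences outside the $\RIGC$. We give two, both proved in Section~\ref{ss:cors}.

\begin{corollary}[Independent edges]\label{cor:indep}
On a finite or countable vertex set, join each pair $\{x,y\}$ independently with probability $p_{xy}$, where $\sum_yp_{xy}\le\bar d$ for all $x$. If $\lambda\le1/(e\bar d)$, then $\E[T^x]\le e$ for all $x$. In particular, long-range percolation on $\Z^d$ has a positive epidemic threshold for every $d$ and every summable translation-invariant kernel.
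\end{corollary}

\begin{corollary}[Random rates on the lattice]\label{cor:klein}
Let $d\ge2$ and $\beta>d$. There is $\eta>0$ with the following property. Let $(\delta_v)$ and $(\lambda_e)$ be independent families of i.i.d.\ positive rates on the vertices and edges of $\Z^d$. If
\[
\E\bigl[(\log(1+\lambda_e/\delta_v))^\beta\bigr]\le\eta,
\]
then the contact process started from one site dies out almost surely.
\end{corollary}

\subsection{Discussion}\leavevmode

\para{Relation to earlier results}
For complete communities, Theorem~\ref{thm:dich}(ii) is due to \cite{KSV}, under a slightly stronger moment assumption. Part (i) shows that their condition for the absence of a threshold is the sharp one, and adds polynomial extinction on the finite graph. For example, if $\P(K=k)$ is proportional to $(k!)^{-1/2}$ and $D$ is bounded, then $\lambda_1>0$. In this example, the mean-field criterion for extinction discussed in \cite{KSV} fails for every $\lambda>0$, because it requires $\E[\lambda^KK!]<\infty$. When every community is a single edge, Theorem~\ref{thm:sub} recovers the subcritical phase of \cite{BNNS}.

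Klein \cite{Kle} proved extinction in the setting of Corollary~\ref{cor:klein} for
\[
\beta>2d^2\bigl(1+\sqrt{1+1/d}+1/(2d)\bigr).
\]
His theorem also covers unoriented percolation, which ours does not. Andjel \cite{And} showed that the conclusion fails for $\beta<d$, so the exponent $d$ is optimal. Corollary~\ref{cor:indep} extends a one-dimensional result of Can \cite{Can15}. For random geometric graphs of diverging degree, the order of $\log\E[T]$ in Theorem~\ref{thm:dense} was found by Can \cite{Can18}. The closeness of $\log\tau(H)$ and $W(H)$ is known from work of Kostochka \cite{Kos}.

\para{Origin of the methods}
When $G$ is a tree, the comparison chain behind Theorem~\ref{thm:subtree} is the one underlying the recursion of \cite{BNNS}. On regular trees, it is the reversible growth model studied by Puha \cite{Puh}. The reinforced contact process of \cite{KSV} adapts it to community trees by increasing the infection rates. Our addition is to let the state record the edge along which each vertex was infected. This keeps the chain reversible on any graph.

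The star estimate in Section~\ref{s:hubs} goes back to Pemantle \cite{Pem}. Multiplying the extinction probabilities of disjoint subgraphs follows \cite{MMVY,SV}. Embedding a network of hubs follows \cite{MMVY,BNNS,KSV}, and we shorten that step by a depth-first search as in \cite{KS}.

\para{What remains open}
We expect \eqref{eq:criterion} to be necessary for $\lambda_1>0$ in every supercritical $\RIGC$. We prove this only for the communities allowed in Theorem~\ref{thm:dich}. Our results decide whether a threshold exists, but they do not locate it. In particular, they do not settle the conjecture of Nam, Nguyen and Sly \cite{NNS} that extinction on the configuration model takes polynomial time for all $\lambda<\lambda_1$; see also \cite{JLM}.

\section{The subtree bound}\label{s:subtree}

\subsection{Proof of Theorem \ref{thm:subtree}}\label{ss:proofsubtree}
Every infection path lies in a finite subgraph. By monotone convergence, we may therefore assume that $G$ is finite.

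We define a Markov chain $(\tr_t)$ from the same marks and arrows as the contact process. Its states are $\varnothing$ and the subtrees containing $o$, which we view as rooted at $o$. It starts from $\tr_0=\{o\}$ and moves as follows.
\begin{itemize}
\item At an arrow along an edge $e$ from $u\in V(\tr)$ to $v\notin V(\tr)$, add $e$ and $v$ to $\tr$.
\item At a recovery mark at a vertex $v$ that has no children in $\tr$, remove $v$. For $v=o$, the new state is $\varnothing$.
\end{itemize}
All other marks and arrows are ignored.

The inclusion $\xi_t^{o}\subseteq V(\tr_t)$ is preserved at every step. Indeed, an arrow from an infected vertex leaves its head in the tree. A recovery mark at $v$ removes $v$ from the infected set, and removes at most $v$ from the tree. Hence $T^o$ is at most the time $S$ at which the chain hits $\varnothing$.

Now add a transition from $\varnothing$ to $\{o\}$ at rate $1$, and set
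\[
\pi(\varnothing)=1,\qquad \pi(\tr)=\prod_{e\in E(\tr)}\lambda_e\prod_{v\in V(\tr)}\delta_v^{-1}.
\]
Attaching $v$ along $e$ has rate $\lambda_e$, the reverse move has rate $\delta_v$, and the move multiplies $\pi$ by $\lambda_e/\delta_v$. Also $\pi(\varnothing)\cdot1=\pi(\{o\})\delta_o$. So the chain is irreducible, and reversible with respect to $\pi$.

Each cycle from $\varnothing$ back to $\varnothing$ has mean length $1+\E[S]$, of which mean time $1$ is spent at $\varnothing$. Comparing with the stationary probability of $\varnothing$ gives
\[
1+\E[S]=1+\sum_{\tr}\pi(\tr),
\]
which proves \eqref{eq:weighted}. The last assertion follows from $T(G)=\sup_vT^v$. \qed

\subsection{Counting subtrees}\label{ss:cors}
Let $H$ be a connected graph on $N\ge2$ vertices. Every subtree extends to a spanning tree. A spanning tree is determined by the edge from each non-root vertex to its parent. Therefore
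\begin{equation}\label{eq:crude}
\Theta_\lambda(H,o)\le(2\max\{1,\lambda\})^N\tau(H),\qquad \tau(H)\le e^{W(H)}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Let $y_g$ be the supremum over $x$ of $\sum_\tr\prod_{\{u,v\}\in E(\tr)}\lambda p_{uv}$, where $\tr$ runs over the possible trees of depth at most $g$ rooted at $x$. Then $y_0=1$. Dropping the requirement that different branches be disjoint gives
\[
y_{g+1}\le\sup_x\prod_z(1+\lambda p_{xz}y_g)\le\exp(\lambda\bar d\,y_g).
\]
So $y_g\le e$ for all $g$, and $\E[\Theta_\lambda(G,x)]\le e$. Now apply Theorem~\ref{thm:subtree}.
\end{proof}

Taking $p_{xy}\in\{0,1\}$ in this proof shows that, for simple graphs,
\begin{equation}\label{eq:bdd}
\Theta_{1/(e\Delta)}(G,o)\le e\quad\text{if $G$ has maximum degree at most $\Delta$.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:klein}]
We use Martin's theorem on greedy lattice animals \cite{Mar}. It concerns i.i.d.\ nonnegative weights $(X_v)$ on $\Z^d$ with
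\[
I:=\int_0^\infty\P(X_v>t)^{1/d}\,dt<\infty .
\]
Let $M_k$ be the largest weight of a connected set of $k$ sites containing the origin. The theorem states that $M_k/k$ converges almost surely to a constant that is at most $c_dI$, where $c_d$ depends only on $d$.

Set $\varepsilon=1/(4de^2)$ and $X_v=\max_{e\ni v}\log^+(\lambda_e/(\varepsilon\delta_v))$. Since $\log^+(u/\varepsilon)$ is at most a constant times $\log(1+u)$, we have $\E[X_v^\beta]\le C_{d,\beta}\,\eta$. By Markov's inequality,
\[
I\le\frac{\beta}{\beta-d}\,\E[X_v^\beta]^{1/\beta}.
\]
The $X_v$ are i.i.d.\ on each of the two parity classes of $\Z^d$. Applying Martin's theorem to each class gives $\limsup_k M_k/k\le2c_dI\le1$, if $\eta$ is small.

By \eqref{eq:bdd}, at most $e(2de)^k$ subtrees with $k$ edges contain the origin $o$. Pair each non-root vertex of such a subtree with the edge to its parent. This shows that the subtree contributes at most $\delta_o^{-1}\varepsilon^ke^{M_{k+1}}$ to \eqref{eq:weighted}. Since $2de\varepsilon=1/(2e)$, the sum in \eqref{eq:weighted} is almost surely finite.
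\end{proof}

\section{Hubs: stars, dense graphs and chains}\label{s:hubs}
In this section we prove lower bounds on extinction times, so by monotonicity we may assume that $\lambda\le1$. Positive constants $c$ may depend on $\lambda$ and may change from line to line. Put
\[
b=e^{-2}(1-e^{-\lambda}),\qquad c_0=b/4.
\]
Crossing one edge per unit of time gives the following estimate, for every integer $\ell\ge0$:
\begin{equation}\label{eq:path}
\P(y\in\xi^x_\ell)\ge b^\ell\quad\text{whenever }\operatorname{dist}(x,y)\le\ell .
\end{equation}

\begin{definition}[Hubs]
A finite connected graph $Q$ is a \emph{$(w,s)$-hub} if, for every nonempty $A\subseteq V(Q)$ and every $t$, the process on $Q$ satisfies
\[
\P(T^A>s)\ge c_0,\qquad \P(s<T^A\le t)\le te^{-w}.
\]
\end{definition}

We show that stars and dense graphs are hubs, and then that a chain of hubs sustains the infection.

\subsection{Stars}
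Let $\varepsilon=\lambda/32$. A star with $k$ leaves is \emph{hot} if at least $\varepsilon k$ of its leaves are infected.

\begin{lemma}[Stars]\label{lem:star}
For $k$ large, the process on a star with $k$ leaves has the following properties.
\begin{enumerate}
\item[(a)] If the center is infected at time $0$, the star is hot at time $1$ with probability at least $1/3$.
\item[(b)] If the star is hot at time $0$, it is hot at time $1$ with probability at least $1-e^{-ck}$.
\item[(c)] The star is a $(ck,k)$-hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set of at least $k/2$ leaves, called receivers. Suppose that the center is infected during a subset of $[0,1]$ of measure at least $1/2$, and that this subset is determined without using the receivers' marks and arrows. Then, independently, each receiver is infected at time $1$ with probability at least $e^{-1}(1-e^{-\lambda/2})\ge\lambda/8$. By the Chernoff bound, the star is then hot with probability at least $1-e^{-ck}$. This gives (a), since the center has no recovery mark in $[0,1]$ with probability $1/e$.

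For (b), choose $\lceil\varepsilon k\rceil$ initially infected leaves, and let all other leaves be receivers. With probability at least $1-e^{-ck}$, at least $\varepsilon k/4$ of the chosen leaves have no recovery mark in $[0,1]$. Condition on this, and split $[0,1]$ into $m=\lfloor\lambda\varepsilon k/40\rfloor$ equal intervals. An interval is bad if it contains a recovery mark of the center, or contains no arrow from these leaves to the center.

Intervals are bad independently, with probability at most $1/m+e^{-10}\le1/100$. So with probability at least $1-e^{-ck}$, at most $m/10$ are bad. The center is infected throughout the second of any two consecutive intervals that are not bad. It is thus infected for at least half of the time, which proves (b).

By \eqref{eq:path} and (a), any nonempty configuration is hot two time units later with probability at least $b/3$. With (b), this gives $\P(T^A>k)\ge(b/3)(1-ke^{-ck})\ge c_0$, and
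\[
\P(k<T^A\le t)\le(1-b/3)^{\lfloor k/2\rfloor}+\lceil t\rceil e^{-ck}.
\]
Since we may assume $t>k$, this proves (c) after decreasing $c$.
\end{proof}

\subsection{Dense graphs}\label{ss:dense}
Throughout this subsection, $H$ is a dense graph on $N$ vertices, $N$ is large, $L=\log N$ and $W=W(H)$. We write $e(A,B)$ for the number of edges between $A$ and $B$. We first cover most of $H$ by disjoint expanders, in a way that retains almost all of $W$.

\begin{lemma}[Decomposition into expanders]\label{lem:blocks}
There are disjoint vertex sets $Q$, called \emph{blocks}, and numbers $\psi_Q$ with $L^4/16\le\psi_Q\le|Q|$, such that
\begin{equation}\label{eq:exp}
e(A,Q\setminus A)\ge\psi_Q|A|\quad\text{for all $A\subseteq Q$ with $|A|\le|Q|/2$},
\end{equation}
and
\begin{equation}\label{eq:weight}
\sum_Q|Q|\log\psi_Q\ge W-4N\log L-12N .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Core numbers.} Let $\kappa(v)$ be the largest $k$ such that $v$ lies in a subgraph of minimum degree $k$. Then $v$ has at least $\kappa(v)$ neighbors $u$ with $\kappa(u)\ge\kappa(v)$.

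Delete vertices of minimum degree one at a time, and orient each edge away from the end that is deleted first. Every $u$ then has out-degree at most $\kappa(u)$, and $u\to v$ implies $\kappa(u)\le\kappa(v)$. Hence $\log\deg(v)\le\log\kappa(v)+\deg^{\rm in}(v)/\kappa(v)$, and
\begin{equation}\label{eq:core}
W\le\sum_v\log\kappa(v)+\sum_{u\to v}\frac1{\kappa(u)}\le\sum_v\log\kappa(v)+N .
\end{equation}

\emph{Labels.} Let $j(v)=\lfloor\log_2\kappa(v)\rfloor\le2L$ and $j_0=\min_vj(v)$, so that $2^{j_0}\ge L^8/2$. Give the vertices independent labels $\ell(v)$. The label of $v$ equals each $j\in[j_0,j(v))$ with probability $L^{-2}$, and equals $j(v)$ otherwise.

For $j\in[j_0,j(v)]$, the expected number of neighbors of $v$ with label $j$ is at least $2^j/L^2$. By the Chernoff bound and a union bound, whp this number is at least $2^j/(2L^2)$ for all such $v$ and $j$. Also $\E[j(v)-\ell(v)]\le(2/L)\cdot2L=4$.

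By Markov's inequality, we can therefore fix labels with two properties. First, each set $V_j$ of vertices with label $j$ induces minimum degree at least $2^j/(2L^2)$. Second, $\sum_v(j(v)-\ell(v))\le8N$. With \eqref{eq:core}, the second property gives
\begin{equation}\label{eq:labels}
\sum_v\ell(v)\log2\ge W-8N .
\end{equation}

\emph{Splitting.} Put $\psi_j=2^j/(8L^4)$. Start from the single part $V_j$. As long as some part $P$ has a subset $A$ with $|A|\le|P|/2$ and $e(A,P\setminus A)<\psi_j|A|$, replace $P$ by $A$ and $P\setminus A$.

A vertex lies on the smaller side at most $\log_2N\le2L$ times. So at most $2L\psi_j|V_j|$ edges are cut in total. A vertex that ends up alone has lost at least $2^j/(2L^2)=4L^2\psi_j$ edges, so there are at most $|V_j|/L$ such vertices.

The other final parts are the blocks, with $\psi_Q=\psi_j$. They satisfy \eqref{eq:exp}, and taking $|A|=1$ shows that $\psi_Q\le|Q|$. The vertices outside blocks contribute at most $(N/L)\cdot L=N$ to the sum in \eqref{eq:labels}. Subtracting this and $N\log(8L^4)$ gives \eqref{eq:weight}.
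\end{proof}

\begin{proposition}[Dense graphs are hubs]\label{prop:densehub}
For $N$ large, $H$ is a $(W-6N\log L,\,N^5)$-hub.
\end{proposition}

\begin{proof}
\emph{Step 1: one block.} Fix a block $Q$ and set
\[
\rho=\rho_Q=\lambda\psi_Q/L\in[4,N],\qquad m=\lfloor(1-1/L)|Q|\rfloor,\qquad m'=\lceil(1-2/L)|Q|\rceil .
\]
Call $Q$ \emph{high} if at least $m'$ of its vertices are infected. Let $X_t$ be the number of infected vertices in the process on the subgraph induced by $Q$.

The process $X$ decreases at rate $X$. When $X\le m$, we have $|Q|-X\ge X/L$, so by \eqref{eq:exp} it increases at rate at least $\rho X$. The drift of $\rho^{-X}$ is thus nonpositive when $X\le m$. When $X>m$, it is at most $|Q|\rho^{-m}$. Therefore
\begin{equation}\label{eq:drift}
\E[\rho^{-X_t}]\le\rho^{-X_0}+t|Q|\rho^{-m}.
\end{equation}

Suppose that $X_0=1$. Then $X$ hits $0$ before $m$ with probability at most $1/\rho\le1/4$. Until it hits one of these levels, $X$ has drift at least $1$, so the hitting time has mean at most $|Q|$. Thus $X$ reaches $m$ by time $4|Q|$ with probability at least $1/2$.

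By \eqref{eq:drift} and Markov's inequality, the block then fails to be high at the next integer time with probability at most $(1+|Q|)\rho^{m'-m}$. This is below $1/2$, because $m-m'\ge L^3/16-2$. In summary, from one infected vertex, $Q$ is high at some integer time up to $4N+1$ with probability at least $1/4$.

\emph{Step 2: reaching a block.} We claim that, from any nonempty configuration in $H$, a given block $Q$ is high at some integer time up to $N^2$ with probability at least $q:=b/16$.

Take a path $x_0,\dots,x_r$ with $r<N$, from an infected vertex to $Q$. For each $x_i$, fix a star in $H$ with center $x_i$ and $k=\lceil L^2\rceil$ leaves. These stars may overlap. By Lemma~\ref{lem:star}(a), the star at $x_0$ is hot at time $1$ with probability at least $1/3$.

Whenever the star at $x_i$ is hot, the star at $x_{i+1}$ is hot three time units later with conditional probability at least $b^2/3$, by \eqref{eq:path} and Lemma~\ref{lem:star}(a). So once the former is hot at an integer time, the latter is hot at one of the next $3k$ integer times, except with probability
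\[
3ke^{-ck}+(1-b^2/3)^k\le N^{-2}.
\]
Once the star at $x_r$ is hot, $x_r$ is infected one time unit later with probability at least $b$. Step 1 now proves the claim.

\emph{Step 3: multiplying over blocks.} Let $s=N^5$. Let $E_Q$ be the following event: for some integer $u\in[0,s]$ and some $B\subseteq Q$ with $|B|\ge m'$, the process on $Q$ started from $B$ at time $u$ is extinct at time $2s$. The events $E_Q$ are independent, since the blocks are disjoint. By \eqref{eq:drift} and a union bound,
\[
\P(E_Q)\le(s+1)\,2^{|Q|}(1+2sN)\rho_Q^{-m'}\le4^{|Q|}\rho_Q^{-m'}\le\exp\bigl(-|Q|(\log\rho_Q-4)\bigr).
\]
Here we used $|Q|\ge L^4/16$ and $\log\rho_Q\le L$.

Suppose that $s<T^A\le2s$. If every block is high at some integer time in $[0,s]$, then all the events $E_Q$ occur. Apply Step 2 to $N^3$ consecutive time intervals, and use \eqref{eq:weight}. This gives
\begin{align*}
\P(s<T^A\le2s)&\le N(1-q)^{N^3}+\prod_Q\P(E_Q)\\
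&\le e^{-N^2}+\exp\bigl(-W+5N\log L+(16+\log(1/\lambda))N\bigr)\\
&\le\exp(-W+6N\log L),
\end{align*}
where the last step uses $W\le NL$. The bound is uniform in $A$. The Markov property at the multiples of $s$ therefore gives the second hub inequality.

For the first, apply Lemma~\ref{lem:star} to a star with $k$ leaves centered at a vertex of $A$. This gives $\P(T^A>s)\ge(1-se^{-ck})/3\ge c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
In a $(w,s)$-hub, $\P(T^A>t)\ge c_0-te^{-w}$ for all $t$. Taking $t=c_0e^w/2$ gives $\E[T^A]\ge c_0^2e^w/4$. So for large $N$, Proposition~\ref{prop:densehub} yields
\[
\log\E[T(H)]\ge W-7N\log L .
\]
This extends to $\lambda>1$ by monotonicity. For every $\lambda$, Theorem~\ref{thm:subtree} and \eqref{eq:crude} give
\[
\log\E[T(H)]\le\log\tau(H)+C_\lambda N\le W+C_\lambda N .
\]
These two bounds prove the estimates in the theorem. If the minimum degree exceeds every power of $L$, then $W/(N\log L)\to\infty$, which proves the last assertion.
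\end{proof}

A dense graph has $W\ge8N\log L$. So the last two displays imply that, for $N$ large,
\begin{equation}\label{eq:taubig}
\tau(H)\ge2^N .
\end{equation}
Similarly, Proposition~\ref{prop:densehub} shows that $H$ is a $(W/4,N^5)$-hub.

\subsection{Chains of hubs}
A \emph{$(w,\eta)$-chain} of length $m\le\infty$ in a graph consists of the following subgraphs:
\begin{itemize}
\item vertex-disjoint $(w,s_i)$-hubs $Q_1,Q_2,\dots$, $m$ in number, with $s_i\le e^{\eta w}$ and diameter at most $\eta w$;
\item paths $P_i$ from $Q_i$ to $Q_{i+1}$ of length at most $\eta w$, whose interiors are disjoint from each other and from all hubs.
\end{itemize}

\begin{lemma}[Survival on chains]\label{lem:chain}
There are $\eta>0$ and $w_0$, depending on $\lambda$, such that the following hold for $w\ge w_0$. If $G$ contains a $(w,\eta)$-chain of finite length $m$, then $\P(T(G)<2^{m/2})\to0$ as $m\to\infty$, uniformly in $G$. If $G$ contains an infinite such chain, then the process started from $Q_1$ survives forever with positive probability.
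\end{lemma}

\begin{proof}
We compare with oriented site percolation. Its sites are the pairs $(i,k)$ with $1\le i\le m$, $k\ge0$ and $i+k$ odd, and its edges lead from $(i,k)$ to $(i\pm1,k+1)$.

The standard contour argument \cite[Section 10]{Dur} provides an absolute constant $\varepsilon_0\in(0,1)$ with the following property. Suppose that any $j$ given sites are all closed with probability at most $\varepsilon_0^j$. Then, for large finite $m$, an open path joins level $0$ to level $k$ except with probability $k2^{-m}$. For $m=\infty$, an infinite open path starts at $(1,0)$ with positive probability.

Put $\gamma=\varepsilon_0^2/4$ and $R=\lceil e^{w/4}\rceil$. Choose $\eta\le1/16$ such that $b^{2\eta}\ge e^{-1/16}$. Below, $o(1)$ refers to $w\to\infty$.

Call $A\subseteq V(Q_i)$ \emph{safe} if the process on $Q_i$ started from $A$ is alive at time $R$ with probability at least $1-\gamma$. Supersets of safe sets are safe. By the hub inequalities, the process on $Q_i$ from any nonempty set is alive at time $R$ with probability at least $c_0-o(1)$. It is alive but not safe at that time with probability at most $2Re^{-w}/\gamma=o(1)$. So safe sets exist, and $V(Q_i)$ is safe.

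Start from a safe set in $Q_i$, and let $i'=i\pm1$. Let $U$ be the union of $Q_i$, $Q_{i'}$ and the path between them. Let $\zeta$ be the set of infected vertices of $Q_{i'}$ at time $R$, for the process on $U$. We claim that
\begin{equation}\label{eq:safe}
\P(\zeta\text{ is not safe})\le2\gamma .
\end{equation}

Cut $[0,R]$ into slots of length $\lceil2\eta w+e^{\eta w}\rceil$. There are at least $e^{w/8}$ full slots. Suppose that the process on $Q_i$ is alive at the start of a slot. By \eqref{eq:path}, a prescribed vertex of $Q_{i'}$ is then infected at time $\lfloor2\eta w\rfloor$ into the slot, with conditional probability at least $e^{-w/16}$. If so, we follow the process on $Q_{i'}$ started from that vertex at that time. The slot \emph{succeeds} if this process lives longer than $s_{i'}$, which has conditional probability at least $c_0$.

Let $F$ be the event that the process on $Q_i$ is alive at time $R$. The probability that $F$ occurs and no slot succeeds is at most $(1-c_0e^{-w/16})^{e^{w/8}}=o(1)$. The probability that the process from some successful slot is extinct by time $2R$ is at most $R\cdot2Re^{-w}=o(1)$.

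So with probability $1-o(1)$, either $F$ fails, or the process on $Q_{i'}$ started from $\zeta$ at time $R$ is alive at time $2R$. The Markov property at time $R$ gives $\gamma\,\P(F,\ \zeta\text{ is not safe})=o(1)$. Since $\P(F^c)\le\gamma$, this proves \eqref{eq:safe}.

Now consider the process on $G$. Declare $(i,k)$ closed if the infected set in $Q_i$ at time $kR$ is safe and, starting from this set, $\zeta$ is not safe for some neighbor $i'$. Given the past at time $kR$, each site on level $k$ is closed with probability at most $4\gamma$. Sites on that level at mutual distance at least $4$ use disjoint marks and arrows. Hence any $j$ sites are all closed with probability at most $(4\gamma)^{j/2}=\varepsilon_0^j$.

If an open path starts in a safe hub, then each site $(i,k)$ on it has $Q_i$ safe, and so nonempty, at time $kR$. Both assertions follow, the first by taking $k=\lceil2^{m/2}\rceil$.
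\end{proof}

\section{Proof of results on the random intersection graph with communities}\label{s:rigc}

\subsection{The subcritical phase}\label{ss:sub}
The mean of $\Theta_\lambda$ can be infinite for every $\lambda$, so we bound a fractional moment. In a community graph, we call a set $S$ of roles connected if it induces a connected subgraph. We then write $\tau(S)$ for the number of spanning trees of that subgraph.

\begin{lemma}[Counting connected sets]\label{lem:sets}
For $\mu,\sigma\in(0,1]$ there is $\varepsilon>0$ such that, for every finite graph $H$ and every vertex $j$,
\[
\sum_{S\ni j\text{ connected}}\varepsilon^{|S|-1}\le\Theta_\mu(H,j)^\sigma .
\]
\end{lemma}

\begin{proof}
Put $p=1-(1+\mu)^{-\sigma}$ and $\varepsilon=p\mu^\sigma$. Let $\partial S$ be the outer vertex boundary of $S$. Attaching an arbitrary subset of $\partial S$ to a fixed spanning tree of $S$ shows that $\Theta_\mu(H,j)\ge\mu^{|S|-1}(1+\mu)^{|\partial S|}$. Therefore
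\[
\varepsilon^{|S|-1}=p^{|S|-1}(1-p)^{|\partial S|}\bigl(\mu^{|S|-1}(1+\mu)^{|\partial S|}\bigr)^\sigma\le p^{|S|-1}(1-p)^{|\partial S|}\,\Theta_\mu(H,j)^\sigma .
\]
The factors $p^{|S|-1}(1-p)^{|\partial S|}$ sum to $1$. Indeed, they give the law of the cluster of $j$ in site percolation with parameter $p$, conditioned on $j$ being open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\sigma=c/2$. We first treat $G_n$, under the uniform moment bound.

\emph{Skeletons.} Let $\tr$ be a subtree of $G_n$ containing the individual $v$. Its edges come from distinct community edges, which form a forest in the disjoint union of the community graphs. Call the vertex sets of the components of this forest the \emph{pieces} of $\tr$. Each piece is a connected set of at least two roles of one community. A community may contain several pieces, which are then disjoint.

Since $\tr$ has no cycle, the roles of a piece have distinct holders, and the incidence graph between the individuals of $\tr$ and its pieces is a tree. We label each edge of this incidence tree by the corresponding pair of a token and a role, and call the result the \emph{skeleton} of $\tr$.

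The subtree is determined by its skeleton and by a spanning tree of each piece. Since $\sigma\le1$,
\begin{equation}\label{eq:skel}
\Theta_\lambda(G_n,v)^\sigma\le\sum_{\text{skeletons in }G_n}\ \prod_{\text{pieces }S}\bigl(\tau(S)\lambda^{|S|-1}\bigr)^\sigma .
\end{equation}
A possible skeleton with $k$ pairs occurs in $G_n$ with probability $(h_n-k)!/h_n!\le(e/h_n)^k$.

\emph{Summation.} Take expectations in \eqref{eq:skel}, using this bound, and drop all distinctness constraints between different branches. The sum then factorizes along the incidence tree. An individual chooses a subset of its free tokens, and each chosen token chooses a role and a piece containing that role. Each other role of the piece chooses a token, and with it an individual.

By induction on the depth, $\E[\Theta_\lambda(G_n,v)^\sigma]\le(1+x)^{d_v}$ whenever $x$ and $y$ satisfy
\begin{align}
y&\ge e\,\E\bigl[(1+x)^{\widetilde D_n}\bigr],\label{eq:y}\\
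x&\ge e\,\E\Bigl[\sum_{S\ni J_n,\ |S|\ge2}\bigl(\tau(S)\lambda^{|S|-1}\bigr)^\sigma y^{|S|-1}\Bigr].\label{eq:x}
\end{align}
The sum in \eqref{eq:x} runs over connected sets in $H_n^\star$.

Take $x=e^{c/2}-1$ and $y=(2e/c)\sup_n\E[e^{cD_n}]$. Then \eqref{eq:y} holds, because $\E[(1+x)^{\widetilde D_n}]\le\E[D_ne^{cD_n/2}]$. Let $\varepsilon$ be as in Lemma~\ref{lem:sets}, and write $\lambda=\mu(\theta\varepsilon/y)^{1/\sigma}$ with $\theta\le1$. Since $\tau(S)\mu^{|S|-1}\le\Theta_\mu(H_n^\star,J_n)$, the lemma bounds the right-hand side of \eqref{eq:x} by
\[
e\,\theta\,\E\bigl[\Theta_\mu(H_n^\star,J_n)^{2\sigma}\bigr].
\]
This is at most $x$ for all $n$, provided that $\theta$ is small.

\emph{Conclusion.} For such $\lambda$,
\[
\E\Bigl[\Bigl(\sum_v\Theta_\lambda(G_n,v)\Bigr)^\sigma\Bigr]\le\sum_v(1+x)^{d_v}=O(N_n).
\]
So $\sum_v\Theta_\lambda(G_n,v)\le N_n^{1/\sigma+1/2}$ whp. Theorem~\ref{thm:subtree} and Markov's inequality give $T(G_n)\le N_n^{1/\sigma+1}$ whp.

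On $G_\infty$, the sum over skeletons factorizes in the same way, by independence. The factors $e$ are not needed, and $D_n,H_n^\star,J_n$ are replaced by their limits. Under \eqref{eq:criterion}, we obtain $\E[\Theta_\lambda(G_\infty,o)^\sigma]<\infty$ for small $\lambda$. By Theorem~\ref{thm:subtree}, $T^o<\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}(i)]
We may assume that $c\le1$. Take $\mu=1/(e\Delta_0)$. By \eqref{eq:bdd}, $\Theta_\mu\le e$ on communities of maximum degree at most $\Delta_0$. On a sufficiently large dense community $H$, \eqref{eq:crude} and \eqref{eq:taubig} give $\Theta_\mu\le\tau(H)^2$ and $|H|\le\tau(H)^{c/3}$. Only finitely many other graphs can occur. Hence, for some constant $C$,
\[
\E\bigl[\Theta_\mu(H^\star,J)^{c/3}\bigr]\le\E\Bigl[|H|\max_j\Theta_\mu(H,j)^{c/3}\Bigr]\le C\,\E[|H|]+\E[\tau^+(H)^c].
\]
The same holds for each $n$, so Theorem~\ref{thm:sub} applies.
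\end{proof}

\subsection{Absence of a threshold}\label{ss:super}
We now prove Theorem~\ref{thm:dich}(ii). Fix $\lambda\le1$, and let $\eta$ be as in Lemma~\ref{lem:chain}. We build a $(w,\eta)$-chain by repeating a search of bounded size, which we call a query.

\para{Two kinds of hubs}
At least one of the two expectations in (ii) is infinite for every $c>0$.

\emph{Case 1: $\E[e^{cD}]=\infty$ for all $c$.} For every $\theta>0$, there are arbitrarily large $k$ with $\P(k\le D<2k)\ge e^{-\theta k}$. A \emph{seed} is an individual whose number of tokens lies in $[k,2k)$. We shall find a star around it with a number of leaves proportional to $k$. By Lemma~\ref{lem:star}, this is a hub whose parameter $w$ is proportional to $k$.

\emph{Case 2: $\E[\tau^+(H)^c]=\infty$ for all $c$.} Let $\mathcal H_w$ be the finite set of dense graphs with $4w\le W<8w$. Recall that $\tau\le e^W$. So for every $\theta>0$, there are arbitrarily large $w$ with $\P(H\in\mathcal H_w)\ge e^{-\theta w}$. A \emph{seed} is a community in $\mathcal H_w$. Its size $N$ tends to infinity with $w$, and $N=o(w)$ because $W\ge8N\log\log N$. By the remark after \eqref{eq:taubig}, it is a $(w,N^5)$-hub.

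In both cases, the hubs meet the conditions on $s_i$ and on the diameter in a $(w,\eta)$-chain, once $w$ is large.

\para{Queries}
By supercriticality, we can fix $\Delta$ such that
\[
\nu:=\E[\widetilde D\,\mathbf 1_{\{\widetilde D<\Delta\}}]\;\E[\widetilde K\,\mathbf 1_{\{\widetilde K<\Delta\}}]>1 .
\]
Call an individual small if it has at most $\Delta$ tokens, and a community small if it has at most $\Delta$ roles. A \emph{port} of a hub is an unmatched role that is adjacent, in its community, to a role held by a vertex of the hub. We first describe a query in the limiting model. It starts from one unmatched role and has three phases.

\emph{Phase 1: branching.} The starting role forms generation $0$. For each role in generation $g<r$, reveal its holder. If the holder is small, reveal the communities matched to its other tokens. The other roles of the small communities so found form generation $g+1$.

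The generation sizes $Z_g$ form a branching process with bounded offspring and mean $\nu$. By the Paley--Zygmund inequality, there is $p_0>0$ such that $\P(Z_r\ge\nu^r/2)\ge p_0$ for all $r$.

\emph{Phase 2: finding a seed.} Reveal the holders of all roles in generation $r$. In Case 1, look for a seed among them. In Case 2, take each holder with between $2$ and $\Delta$ tokens, reveal the community matched to one further token, and look for a seed among these communities. If there is a seed, select one.

For every $\theta>0$, there are arbitrarily large $w$ for which each role leads to a seed independently with probability at least $e^{-\theta w}$. Take $r=\lceil2\theta w/\log\nu\rceil$, with $\theta$ so small that $\Delta r+1\le\eta w$ for large $w$. Given $Z_r\ge\nu^r/2$, a seed is found with probability tending to $1$ as $w\to\infty$.

\emph{Phase 3: completing the hub.} Put $B=\lceil16/p_0\rceil$. Since $\nu>1$, both $p_1:=\P(1\le\widetilde K<\Delta)$ and $\P(1\le\widetilde D<\Delta)$ are positive.

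In Case 1, reveal the communities matched to the other tokens of the seed. With probability tending to $1$, at least $p_1k/2$ of them have between $2$ and $\Delta$ roles. In each of these, choose a role adjacent to the seed's role. Keep $B$ of the chosen roles as ports, and reveal the holders of $\lceil p_1k/4\rceil$ others. These holders are the leaves of the star.

In Case 2, reveal the holders of the other roles of the seed. Together with the holder already known, they span a copy of the seed, which is the hub. For each new holder with between $2$ and $\Delta$ tokens, reveal the community matched to one further token. Each such community with between $2$ and $\Delta$ roles provides a port. With probability tending to $1$, there are at least $B$ ports, and we keep $B$ of them.

The query \emph{succeeds} if it produces a hub and $B$ ports. We now fix $w\ge w_0$ so that this has probability at least $p_0/2$. On success, the holder of the starting role is joined to the hub by a path of length at most $\Delta r$, which uses only individuals revealed in this query. A query reveals at most $C_*$ matched pairs, for some constant $C_*$.

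\para{The local limit}
Queries started from different ports are independent. So the hubs found by repeated queries form a branching process with mean at least $Bp_0/2>1$. With positive probability, the root is adjacent to the holder of a role from which this branching process is infinite. An infinite line of descent is a $(w,\eta)$-chain.

The infection from the root fills the first hub with positive probability, and Lemma~\ref{lem:chain} gives survival. Since $\lambda$ was arbitrary, $\lambda_1=0$.

\para{The finite graph}
We reveal the matching one pair at a time, and perform $t=\lfloor\alpha N_n\rfloor$ queries, where $\alpha>0$ is small. A query stops and fails as soon as a step leads to an individual or community that has been seen before. We call this a collision.

At most $(C_*+1)\alpha N_n$ individuals and communities are ever seen. By Assumption~\ref{asmp}, $D_n$ and $|H_n|$ are uniformly integrable. So the seen individuals and communities carry a fraction of all tokens and roles that tends to $0$ as $\alpha\to0$, uniformly in $n$. Given the past, each step therefore agrees with the corresponding step of the limiting model, up to an error in total variation that vanishes as $n\to\infty$ and then $\alpha\to0$. Fix $\alpha$ so small that, for large $n$, each query succeeds with conditional probability at least $p_0/3$.

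We keep a stack of hubs, which is initially empty. Before each query, we remove hubs from the top of the stack until the top hub has an unmatched port, or the stack is empty. We start the query from such a port if there is one, and from any unmatched role otherwise. If the query succeeds, its hub is placed on top of the stack.

Different successful queries use disjoint sets of individuals. Hence the stack is at all times a $(w,\eta)$-chain.

Each query starts from at most one port, and uses up at most one more in a collision. So at most $2t/B\le p_0t/8$ hubs are ever removed. By the Chernoff bound, whp at least $p_0t/4$ queries succeed. Thus whp $G_n$ contains a $(w,\eta)$-chain of length at least $p_0t/8$, which is linear in $N_n$. Lemma~\ref{lem:chain} now gives $T(G_n)\ge e^{aN_n}$ whp for some $a>0$. This completes the proof of Theorem~\ref{thm:dich}. \qed

\end{document}
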